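\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\title{\large\bf Multiple list colouring of $3$-choice critical graphs\\ and of $(4,2)$-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voigt conjectured that bipartite $3$-choice critical graphs are $(2m,m)$-choosable for all even $m$. Meng, Puleo and Zhu found two families of theta graphs for which this fails at $m=2$, and Xu and Zhu proved the conjecture for all graphs outside these families. This paper shows that a graph in either family is $(2m,m)$-choosable if and only if $m$ is divisible by $6$. This completes the determination of the pairs $(a,b)$ for which a bipartite $3$-choice critical graph is $(a,b)$-choosable. We also remove the criticality hypothesis from the theorem of Xu and Zhu: every $(4,2)$-choosable graph is $(4m,2m)$-choosable for every positive integer $m$. This settles the case $(a,b)=(4,2)$ of a question of Erd\H{o}s, Rubin and Taylor.
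\end{abstract}

\section{Introduction}

An {\em $a$-list assignment} $L$ of a graph $G$ gives each vertex $v$ a list $L(v)$ of $a$ colours. An {\em $(L,b)$-colouring} chooses $b$ colours from every list so that adjacent vertices receive disjoint sets. If such a choice exists for all $a$-list assignments, then $G$ is {\em $(a,b)$-choosable}; for $b=1$ we say {\em $a$-choosable}. The subject goes back to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

We write $\Theta_{k_1,\ldots,k_q}$ for the union of $q$ internally disjoint paths of lengths $k_1,\ldots,k_q$ with the same two ends. The {\em core} of a connected graph is what remains when vertices of degree $1$ are deleted one at a time for as long as possible. By \cite{ERT}, a connected graph is $2$-choosable exactly when its core is $K_1$, an even cycle or some $\Theta_{2,2,2t}$. The minimal graphs, under taking subgraphs, that are not $2$-choosable are called {\em $3$-choice critical}.

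\begin{theorem}[\cite{Voigt}]
The bipartite $3$-choice critical graphs are the following:
\begin{enumerate}
\item two even cycles that share exactly one vertex, or are disjoint and joined by a path;
\item $\Theta_{r,s,t}$, where $r\le s\le t$ have the same parity and $s\ge3$;
\item $\Theta_{2,2,2,2t}$, where $t\ge1$.
\end{enumerate}
\end{theorem}

For odd $m$, every $(2m,m)$-choosable graph is $2$-choosable \cite{Voigt,GT}. For even $m$, Voigt \cite{Voigt} conjectured that all the graphs above are $(2m,m)$-choosable. Meng, Puleo and Zhu \cite{MPZ} showed that the conjecture fails at $m=2$ precisely for $\Theta_{r,s,t}$ with $\min\{r,s,t\}\ge3$ and for $\Theta_{2,2,2,2t}$ with $t\ge2$. They also proved that it holds for all multiples $m$ of some constant. For the graphs outside these two families, the conjecture was proved by Tuza and Voigt \cite{TVK} (for $\Theta_{2,2,2,2}$) and by Xu and Zhu \cite{XZ} (for all others). Later, Xu and Zhu \cite{XZ2} showed that every bipartite $3$-choice critical graph is $(2m+1,m)$-choosable for all $m$. Our first result decides the remaining cases.

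\begin{theorem}\label{thm-six}
Assume $G=\Theta_{r,s,t}$, where $r,s,t\ge3$ have the same parity, or $G=\Theta_{2,2,2,2t}$, where $t\ge2$. Then $G$ is $(2m,m)$-choosable if and only if $6$ divides $m$.
\end{theorem}

So Voigt's conjecture fails for infinitely many $m$. Together with the results just quoted, Theorem \ref{thm-six} gives the following.

\begin{corollary}
Assume $G$ is a bipartite $3$-choice critical graph. Let $d=6$ if $G$ is as in Theorem \ref{thm-six}, and $d=2$ otherwise. Then $G$ is $(a,b)$-choosable if and only if either $a>2b$, or $a=2b$ and $d$ divides $b$.
\end{corollary}

Erd\H{o}s, Rubin and Taylor \cite{ERT} asked whether $(a,b)$-choosability implies $(am,bm)$-choosability. Tuza and Voigt \cite{TV} proved this for $(a,b)=(2,1)$, and hence it holds for $(2b,b)$ whenever $b$ is odd. Dvo\v{r}\'ak, Hu and Sereni \cite{DHS} disproved it for $(a,1)$ with $a\ge4$. Recently Gu and Xu \cite{GX} and Hu and Li \cite{HL} disproved it for $(3,1)$, and \cite{HL} gives counterexamples for every $b$ once $a$ is large enough. For $(a,b)=(4,2)$, the results of \cite{TVK,XZ} give a positive answer among $3$-choice critical graphs. Our second result gives it for all graphs.

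\begin{theorem}\label{thm-42}
Every $(4,2)$-choosable graph is $(4m,2m)$-choosable for every positive integer $m$.
\end{theorem}

The proof of Theorem \ref{thm-42} uses Cranston's characterization of $(4,2)$-choosable graphs \cite{Cranston}, and treats the three families in it that \cite{TV,TVK,XZ} do not cover. We do not settle the question of Erd\H{o}s, Rubin and Taylor for $a=2b$ with $b\ge4$ even.

\section{Proof of Theorem \ref{thm-six}}

For the necessity, we construct lists that force a chosen set of colours to meet three given sets equally, which is impossible modulo $3$. For the sufficiency, we replace each long path by one vertex that records its effect on its two ends; this rests on the work of \cite{MPZ}. We then allow the two sides of the graph to receive different numbers of colours, and hand out a few colours at a time to one side. A reduction of this kind, for the two branch vertices of a theta graph, appears in \cite{XZ}. The same set-up will serve for Theorem \ref{thm-42}.

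\begin{definition}
A {\em frame} is a bipartite multigraph with parts $X,Y$, in which some pairwise non-adjacent vertices of degree $2$ are called {\em links}. The other vertices are {\em ordinary}. The two neighbours of a link, taken in a fixed order, are its {\em ends}. If they coincide, the link is a {\em loop}.

An {\em $N$-assignment} $L$ gives each ordinary vertex a list of $N$ colours and each link a list of $N$ {\em items}. An item of a link with ends $x,x'$ has the form $(c,*)$, $(*,c)$, $(c,c)$ or $(*,*)$. A colour in the first position belongs to $L(x)$, a colour in the second position belongs to $L(x')$, and no colour occurs twice in the same position. The item $(*,*)$ may be repeated.

An item {\em conflicts} with its first entry at $x$ and with its second entry at $x'$. Equal colours at adjacent ordinary vertices also conflict. For $k+\ell=N$, a {\em $(k,\ell)$-colouring} of $L$ chooses $k$ elements from each list in $X$ and $\ell$ elements from each list in $Y$, without conflicts. The frame is {\em $(k,\ell)$-good} if every $(k+\ell)$-assignment has such a colouring.
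\end{definition}

Every frame is $(k,0)$-good and $(0,\ell)$-good. We call a $(j,N-j)$-colouring an {\em $X_j$-colouring}, and an $(N-j,j)$-colouring a {\em $Y_j$-colouring}. An item is {\em hit} if it conflicts with a colour chosen at an end of its link. If the ends receive $j$ colours each, then the link can be coloured exactly when at most $j$ of its items are hit.

The next lemma combines the criterion for colouring a path, the damage formula and the two lower bounds for $S_L(P)$ in \cite[Sections 2 and 3]{MPZ}.

\begin{lemma}[\cite{MPZ}]\label{lem-path}
Assume $m$ is even, $n$ is odd, and $L$ is a $2m$-list assignment of a path $v_1\ldots v_n$. There are colour sets $A,B,\Lambda$ with $\Lambda\cap(A\cup B)=\emptyset$ and the following property. If $S,T$ are $m$-sets and
\begin{equation}\label{eq-dam}
|A\cap S|+|B\cap T|+|\Lambda\cap(S\cup T)|\le\max\{m,\ |A|+|B|+|\Lambda|-m\},
\end{equation}
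then the path has an $(L,m)$-colouring in which $v_1$ avoids $S$ and $v_n$ avoids $T$.
\end{lemma}

\begin{corollary}\label{cor-frame}
Assume the frame $F$ arises from a bipartite graph $G$ when some paths of even length, whose inner vertices have degree $2$, are replaced by links. The two ends of such a path may coincide. If $m$ is even and $F$ is $(m,m)$-good, then $G$ is $(2m,m)$-choosable.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-path} to the inner vertices of each path. Form the items $(c,*)$ for $c\in A$, $(*,c)$ for $c\in B$ and $(c,c)$ for $c\in\Lambda$. Change to $*$ any entry that is not in the list of the corresponding end. Then add copies of $(*,*)$, or discard items, until there are $2m$ items. If at most $m$ of them are hit, then the left side of (\ref{eq-dam}) is at most $m$ plus the number of discarded items, so (\ref{eq-dam}) holds.
\end{proof}

Assume $\psi$ is an $X_j$-colouring of $L$. The {\em residual} of $\psi$ is the $(N-j)$-assignment with lists $L(x)-\psi(x)$ for $x\in X$ and $\psi(y)$ for $y\in Y$. Entries of items that have left the relevant list are changed to $*$.

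\begin{lemma}\label{lem-peel}
If the residual of an $X_j$-colouring of $L$ has a $(k,\ell)$-colouring, then $L$ has a $(k+j,\ell)$-colouring. The same holds with the two sides interchanged.
\end{lemma}

\begin{proof}
Add $\psi(x)$ to the set chosen at each $x\in X$. The set chosen at each $y\in Y$ lies in $\psi(y)$, so no conflict arises.
\end{proof}

In all our frames, $X$ has exactly two ordinary vertices $u,v$, and every ordinary vertex $w_i\in Y$ is adjacent to both. We write
$$U=L(u),\qquad V=L(v),\qquad M=U\cap V,\qquad W_i=L(w_i).$$
An assignment is {\em full} if no item is $(*,*)$, and $W_i\subseteq U\cup V$ whenever $w_i$ is not an end of a link with distinct ends. An item $(*,*)$ can be replaced by $(c,*)$ for a colour $c$ not yet used in the first position. A colour of such a list $W_i$ outside $U\cup V$ can be renamed, also in any loop at $w_i$, as a colour of $(U\cup V)-W_i$. These changes only add conflicts. So when looking for a colouring, we may assume the assignment is full.

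We also need the following lemma, which originates in \cite{ERT,Voigt}.

\begin{lemma}[\cite{Cranston}, Strong Minor Lemma]\label{lem-merge}
Deleting a vertex and identifying its neighbours preserves $(2m,m)$-choosability.
\end{lemma}

\subsection{Proof of the necessity}

Since $G$ is not $2$-choosable, it is not $(2m,m)$-choosable for odd $m$. Assume now that $3$ does not divide $m$. By Lemma \ref{lem-merge}, it suffices to show that $\Theta_{3,3,3}$ and $\Theta_{2,2,2,4}$ are not $(2m,m)$-choosable.

Write $2m=3j\pm1$, and take $j$-subsets $A_1,A_2,A_3$ of a $2m$-set $U$ as follows. If $2m=3j+1$, they are pairwise disjoint. If $2m=3j-1$, then $|A_1\cap A_2|=1$ and $A_3$ is disjoint from $A_1\cup A_2$. Let $S$ be an $m$-subset of $U$. In the first case, $m\equiv2\pmod3$ and $\sum_i|S\cap A_i|\in\{m-1,m\}$. In the second case, $m\equiv1\pmod3$ and the sum lies in $\{m,m+1\}$. The sum is never divisible by $3$, so
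\begin{equation}\label{eq-unequal}
|S\cap A_1|,\ |S\cap A_2|,\ |S\cap A_3|\quad\text{are not all equal.}
\end{equation}

Suppose $\phi$ is an $(L,m)$-colouring of a bipartite graph with parts $X,Y$ and lists of size $2m$. For $K\subseteq L(z)$, let $\sigma_z(K)=|K\cap\phi(z)|$ if $z\in X$, and $\sigma_z(K)=|K-\phi(z)|$ if $z\in Y$. Then $\sigma_z(L(z))=m$ for all $z$. For an edge $xy$ with $x\in X$ and a set $K\subseteq L(x)\cap L(y)$, we have
\begin{equation}\label{eq-edge}
\sigma_x(K)\le\sigma_y(K),\qquad\text{and hence}\qquad\sigma_y(L(y)-K)\le\sigma_x(L(x)-K).
\end{equation}

Let $\Theta_{3,3,3}$ consist of the paths $uy_ix_iv$, where $u\in X$ and indices are taken modulo $3$. Put $I_i=A_i\cap A_{i+1}$ and $K_i=U-(A_i\cup A_{i+1})$, and let $R_i$ be a set of $j-|I_i|$ new colours. Define
$$L(u)=L(v)=U,\qquad L(y_i)=K_i\cup A_i\cup R_i,\qquad L(x_i)=K_i\cup A_{i+1}\cup R_i.$$
By (\ref{eq-edge}), any $(L,m)$-colouring satisfies
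\begin{gather*}
\sigma_u(A_i)\le\sigma_{y_i}(A_i)\le\sigma_{x_i}(A_{i+1})\le\sigma_v(A_{i+1}),\\
\sigma_v(A_i)\le\sigma_{x_i}(R_i\cup I_i)\le\sigma_{y_i}(R_i\cup I_i)\le\sigma_u(A_{i+1}).
\end{gather*}
So $\sigma_u(A_i)\le\sigma_u(A_{i+2})$ for all $i$, contrary to (\ref{eq-unequal}).

Let $\Theta_{2,2,2,4}$ consist of the paths $uw_iv$ ($i=1,2,3$) and $uyxy'v$, where $u\in X$. Put $K=U-(A_2\cup A_3)$. Take disjoint sets $B_1,B_2,B_3,R$ of new colours, with $|B_i|=j$ and $|R|=2m-j$. Define $L(u)=U$, $L(v)=K\cup B_1\cup B_2$, and
\begin{align*}
L(w_1)&=K\cup A_2\cup B_1,& L(w_2)&=K\cup A_3\cup B_1,& L(w_3)&=(U-A_1)\cup B_2,\\
L(y)&=A_1\cup R,& L(x)&=B_3\cup R,& L(y')&=K\cup B_2\cup B_3.
\end{align*}
Applying (\ref{eq-edge}) at $w_1$ gives $\sigma_v(B_1)\le\sigma_u(A_3)$ and $\sigma_u(A_2)\le\sigma_v(B_2)$. At $w_2$ we get the same with $A_2$ and $A_3$ interchanged. The other two paths give
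$$\sigma_v(B_2)\le\sigma_{w_3}(B_2)\le\sigma_u(A_1)\le\sigma_y(A_1)\le\sigma_x(B_3)\le\sigma_{y'}(B_3)\le\sigma_v(B_1).$$
Thus $\sigma_u(A_1)\le\sigma_v(B_1)\le\sigma_u(A_i)\le\sigma_v(B_2)\le\sigma_u(A_1)$ for $i=2,3$, again contrary to (\ref{eq-unequal}).

\subsection{Proof of the sufficiency for $\Theta_{r,s,t}$}

Call a vector {\em coherent} if its coordinates are all non-negative or all non-positive.

\begin{lemma}\label{lem-vectors}
Any sequence of at least $12$ vectors in $\{-1,0,1\}^3$ with sum zero has six terms with a coherent sum.
\end{lemma}

\begin{proof}
Suppose not. Partition the sequence into minimal non-empty groups whose sums vanish in the first two coordinates. A union of groups has a coherent sum, so no union of groups has six terms.

Ignore the third coordinate for the moment. A group with more than two terms contains neither $(0,0)$ nor two opposite vectors. So it contains exactly one or two distinct vectors of the form $(\pm1,\pm1)$. In the first case, minimality shows that it is $(\alpha,\beta),(-\alpha,0),(0,-\beta)$. In the second case, up to interchanging the two coordinates, it is $(\alpha,1),(\alpha,-1),(-\alpha,0),(-\alpha,0)$. Hence all groups have size at most $4$.

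We claim that at least two groups have size $4$. At most one group has size $3$. If no group has size $4$, then those of size at most $2$ have total size at least $9$, and some of them have total size $6$. If exactly one group has size $4$, then those of size at most $2$ have total size at least $5$, and some of them have total size $2=6-4$. Both cases are excluded.

Let $D,D'$ be groups of size $4$, and let $z,z'$ be the sums of their third coordinates. We may write $D$ as
$$(\alpha,1,\beta_+),\quad(\alpha,-1,\beta_-),\quad(-\alpha,0,\gamma_1),\quad(-\alpha,0,\gamma_2).$$
Add to $D'$ one of the first two vectors and one of the last two. The sum is not coherent, so
$$z'+\beta_++\gamma_i\le-1\quad\text{and}\quad z'+\beta_-+\gamma_i\ge1\qquad(i=1,2).$$
This forces $\beta_+=-1$, $\beta_-=1$ and $\gamma_1=\gamma_2=-z'$, whence $z=-2z'$. By symmetry $z'=-2z$, so $z=z'=0$. Now $D'$ and the last two vectors of $D$ have the coherent sum $(-2\alpha,0,0)$, a contradiction.
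\end{proof}

By Lemma \ref{lem-merge}, we may assume that $r,s,t$ are even. By Corollary \ref{cor-frame}, it suffices to show that the frame consisting of $u,v$ and three links with ends $u,v$ is $(k,\ell)$-good whenever $6$ divides $k$ and $\ell$. We use induction on $N=k+\ell$, and may assume $k,\ell\ge6$.

Let $L$ be a full $N$-assignment. As in \cite{MPZ}, match $U$ with $V$ to form $N$ {\em couples}, each colour of $M$ being matched with itself. Every item conflicts with exactly one couple. Give each couple the vector whose $i$th coordinate is the number of items of the $i$th link that conflict with it, minus $1$. These vectors lie in $\{-1,0,1\}^3$ and sum to zero, so some six of them have a coherent sum. If this sum is non-positive, choosing these six couples gives an $X_6$-colouring. If it is non-negative, choosing the other couples gives a $Y_6$-colouring. Lemma \ref{lem-peel} and the induction hypothesis complete the proof.

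\subsection{Proof of the sufficiency for $\Theta_{2,2,2,2t}$}

Here the frame has ordinary vertices $u,v,w_1,w_2,w_3$ and a link $w_4$ with ends $u,v$. Assume $L$ is a full $N$-assignment. For $c\in U\cup V$, let $n_i(c)$ be the number of elements of $L(w_i)$ that conflict with $c$ at $u$ or at $v$. Put $n(c)=\sum_in_i(c)$ and $\tau(c)=\{i:n_i(c)>0\}$. Then $\sum_cn_i(c)=N$ for each $i$. Also $n_i(c)\le1$, except that $n_4(c)=2$ is possible for $c\in M$.

A set $R\subseteq U\cup V$ is a {\em block of size $j$} if $|R\cap U|=|R\cap V|=j$ and $\sum_{c\in R}n_i(c)=j$ for all $i$. Choosing $R\cap U$ at $u$ and $R\cap V$ at $v$ then gives an $X_j$-colouring.

\begin{lemma}\label{lem-blocks}
Assume $L$ is full and has no $X_1$-colouring. Then $n(c)=4$ for $c\in M$, and $n(c)=2$ for all other $c\in U\cup V$. Moreover, $U\cup V$ is a disjoint union of blocks of sizes $2$ and $3$.
\end{lemma}

\begin{proof}
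Since no choice of one colour at $u$ and one at $v$ extends, we have $n_4(c)=2$ for $c\in M$, and $\tau(a)\cap\tau(b)\ne\emptyset$ for all $a\in U$, $b\in V$.

If $c\in U-V$ and $\tau(c)=\{i\}$, then $n_i$ is positive on the $N+1$ colours of $V\cup\{c\}$, which is impossible. The same applies to $V-U$. So $n(c)\ge2$ outside $M$.

Suppose $c\in M$ and $\tau(c)\subseteq\{i,4\}$ for some $i\le3$. Then $n_i+n_4$ is at least $1$ outside $M$ and at least $2$ on $M$. Its total is $2N$, so equality holds everywhere, and $\tau(c)=\{4\}$. But then $n_4$ is positive everywhere and has total $2N$, a contradiction. So $n(c)\ge4$ on $M$. As $\sum_cn(c)=4N$, all these bounds on $n$ are equalities.

Let $f(c)=(n_1(c),\ldots,n_4(c))-\varepsilon(1,1,1,1)$, where $\varepsilon=1$ for $c\in M$ and $\varepsilon=\frac12$ otherwise. A set $R$ with $|R\cap U|=|R\cap V|$ is a block exactly when $f$ sums to zero on $R$. The vectors
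$$f_1=\tfrac12(-1,1,1,-1),\qquad f_2=\tfrac12(1,-1,1,-1),\qquad f_3=\tfrac12(1,1,-1,-1)$$
are linearly independent. Outside $M$ the values of $f$ have the form $\pm f_i$, and on $M$ they have the form $-f_i-f_j$ with $i\ne j$. Opposite values correspond to disjoint sets $\tau(c)$, so they cannot occur one in $U-V$ and the other in $V-U$.

It suffices to find a block of size $2$ or $3$ inside any non-empty block $R$, since we may then remove it and repeat. Put $R_U=R-V$ and $R_V=R-U$; these sets have equal size. If $R\cap M=\emptyset$, then each of $R_U,R_V$ contains two colours with opposite values, and these four colours form a block of size $2$.

Otherwise we may assume $f(c)=-f_1-f_2$ for some $c\in R\cap M$. Then $f_1$ and $f_2$ both occur in $R_U\cup R_V$. If one occurs in $R_U$ and the other in $R_V$, we have a block of size $2$. So assume both occur in $R_U$ and neither in $R_V$. Then only $\pm f_3$ can occur in $R_V$. If both do, then $c$ and four colours with values $f_1,f_2,f_3,-f_3$ form a block of size $3$. If only one does, it must be cancelled by a colour of $M$. So it is $f_3$, and some $c'\in R\cap M$ has value $-f_i-f_3$ with $i\le2$. Then $c'$ lies in a block of size $2$ inside $R$.
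\end{proof}

By Corollary \ref{cor-frame}, the following stronger statement finishes the proof of Theorem \ref{thm-six}.

\begin{theorem}
This frame is $(k,\ell)$-good whenever $k\ge2$ and $6$ divides $\ell$.
\end{theorem}

\begin{proof}
We may assume $\ell\ge6$, and we use induction on $k$. Let $L$ be a full $N$-assignment, where $N=k+\ell$.

Assume first that $L$ has no $X_1$-colouring. Combine the blocks of Lemma \ref{lem-blocks} into blocks of size $6$ for as long as possible. The remainder has size $\rho\in\{0,2,3,4,5,7\}$, and $\rho\equiv k\pmod6$. As $k\ge2$, we have $\rho\le k$. So there is a block of size $k$, and we are done.

Assume next that some $X_1$-colouring chooses $a$ at $u$ and $b$ at $v$. If $k\ge3$, apply Lemma \ref{lem-peel} and induction. So let $k=2$. To form a residual, we delete $a$ from $U$, $b$ from $V$, and one element from each $L(w_i)$. This is the element in conflict with $a$ at $u$ or $b$ at $v$ if there is one, and is arbitrary otherwise. All these residuals are full. If one has an $X_1$-colouring, we are done by Lemma \ref{lem-peel}. So assume Lemma \ref{lem-blocks} applies to all of them.

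Then no deletion was arbitrary, since otherwise two suitable choices would give different values of some $n(c)$. Also, either $a=b$ or $a,b\notin M$. Indeed, if $a\ne b$ and, say, $a\in V$, then $a$ remains in the list of $v$ with $n(a)\le1$. Hence every block of the residual avoids $a,b$ and is a block of $L$. As $N-1=\ell+1$ is not divisible by $3$, there is such a block of size $2$.
\end{proof}

\section{Proof of Theorem \ref{thm-42}}

Write $H*H'$ for a graph obtained from disjoint copies of $H$ and $H'$ by joining a vertex of one to a vertex of the other by a path, possibly of length $0$. The following characterization was conjectured by Meng, Puleo and Zhu \cite{MPZ}, who verified some of its positive cases by computer.

\begin{theorem}[\cite{Cranston}]\label{thm-cranston}
A connected graph is $(4,2)$-choosable if and only if its core is one of the following:
\begin{enumerate}
\item $K_1$, $C_{2s}$, $\Theta_{2,2s,2t}$, $\Theta_{1,2s+1,2t+1}$, $K_{2,4}$ or $C_{2s}*C_{2t}$;
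\item $K_{2,3}*C_{2s}$;
\item $(C_4*C_{2s})*C_{2t}$, where the $C_4$ contains two cut vertices and they are non-adjacent;
\item $K_{3,3}-e$, with one edge at a vertex of degree $2$ subdivided an even number of times.
\end{enumerate}
\end{theorem}

A vertex of degree $1$ can always be coloured last, so it suffices to treat these cores. Those of the first kind are $(4m,2m)$-choosable by \cite{TV,TVK,XZ}. For the others we use four frames:
\begin{itemize}
\item $F_1$ has ordinary vertices $u,v,w_1,w_2,w_3$ and a loop at $u$;
\item $F_2$ has ordinary vertices $u,v,w_1,w_2$ and a loop at each of $u,v$;
\item $F_3$ has ordinary vertices $u,v,w_1,w_2,w_3$ and a loop at $w_1$;
\item $F_4$ has ordinary vertices $u,v,w_1,w_2,w_3$ and a link with ends $w_1,w_2$.
\end{itemize}

Consider a loop at $z$ in a full assignment. For $c\in L(z)$, let $e(c)$ be the number of items of the loop having $c$ as an entry, minus $1$. Write $e(S)=\sum_{c\in S}e(c)$. Then $e$ takes values in $\{-1,0,1\}$, and $e(L(z))=0$. The loop permits the choice of $S$ at $z$ exactly when $e(S)\le0$, or equivalently $e(L(z)-S)\ge0$. Every function with these values and total zero arises in this way: take the items $(c,*)$ for $e(c)\ge0$ and $(*,c)$ for $e(c)=1$.

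A loop at the far end $z'$ of a pendant path starting at $z$ can be moved to $z$ when we seek a $(2m,2m)$-colouring. For each edge of the path, fix a bijection between its two lists that fixes their common colours. Given the set $S$ at $z$, colour each successive vertex with the complement of the image of the previous set. Then $z'$ receives $\pi(S)$ or its complement, where $\pi$ is the composite bijection. So the condition at $z'$ is that of a loop at $z$ with function $e\circ\pi$ or $-e\circ\pi$.

By this remark and Corollary \ref{cor-frame}, it suffices to show that $F_1,\ldots,F_4$ are $(k,\ell)$-good for all even $k,\ell$.

\begin{lemma}\label{lem-base}
The frames $F_1,\ldots,F_4$ are $(2,2)$-good.
\end{lemma}

\begin{proof}
Take a full $4$-assignment. For a link with ends $x,x'$, let $A,B,\Lambda$ be the sets of colours $c$ for which $(c,*)$, $(*,c)$, $(c,c)$, respectively, is an item. Take disjoint sets $A',B'$ of new colours with $|A'|=|A|$ and $|B'|=|B|$. Replace the link by a path $xz_1z_2z_3x'$ with
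$$L(z_1)=\Lambda\cup A\cup B',\qquad L(z_2)=\Lambda\cup A'\cup B',\qquad L(z_3)=\Lambda\cup A'\cup B.$$
The resulting graph has an $(L,2)$-colouring by Theorem \ref{thm-cranston}. On $z_1,z_2,z_3$, each colour of $A'\cup B'$ is used at most once. Each colour of $\Lambda$ is used at most twice, and at most once if its item is hit. A colour of $A$ is used at $z_1$, or a colour of $B$ at $z_3$, only if the corresponding item is not hit. So if $h$ items are hit, then $6\le2(|A|+|B|+|\Lambda|)-h=8-h$. Hence $h\le2$.
\end{proof}

The following key lemma is proved in the next section.

\begin{lemma}\label{lem-key}
For $N\ge5$, every $N$-assignment of any of $F_1,\ldots,F_4$ has an $X_1$-colouring or a $Y_2$-colouring.
\end{lemma}

We now use induction on $N=k+\ell$, where $k,\ell$ are even. We may assume $k,\ell\ge2$, and $N\ge6$ by Lemma \ref{lem-base}. Let $L$ be an $N$-assignment. If $L$ has no $Y_2$-colouring, then it has an $X_1$-colouring. The residual has lists of size $N-1\ge5$, and it has no $Y_2$-colouring by Lemma \ref{lem-peel}. So it has an $X_1$-colouring, and $L$ has an $X_2$-colouring. Thus $L$ has an $X_2$-colouring or a $Y_2$-colouring. In either case Lemma \ref{lem-peel} and the induction hypothesis give a $(k,\ell)$-colouring. This proves Theorem \ref{thm-42}.

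\section{Proof of Lemma \ref{lem-key}}

A set $R$ of colours is a {\em $j$-transversal} if $|R\cap U|\le j$, $|R\cap V|\le j$, and $|R\cap W_i|\ge j$ for every ordinary vertex $w_i$. To obtain a $Y_2$-colouring from a $2$-transversal $R$, each $w_i$ chooses two colours of $R$, and $u$ and $v$ each omit a pair containing all their colours in $R$. Only the links then need to be checked.

Call a colour {\em rich} if it lies outside $M$ and in at least two of $W_1,W_2,W_3$.

\begin{lemma}\label{lem-trans}
Assume $U,V,W_1,W_2,W_3$ are $N$-sets, where $N\ge1$ in (a) and $N\ge2$ in (b) and (c).
\begin{enumerate}
\item[(a)] There is a $1$-transversal, and every rich colour lies in one.
\item[(b)] Every $1$-transversal is contained in a $2$-transversal.
\item[(c)] Any two rich colours lie in a common $2$-transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A set $W_i\not\subseteq U\cup V$ can be met by a colour outside $U\cup V$, so we need only consider the other $W_i$. If $U=V$, any colour of $U$ meets them all. Otherwise let $n=|U-V|$. Each of them misses exactly $n$ colours of $U\cup V$, so it is disjoint from at most $n^2/4$ of the $n^2$ pairs $\{a,b\}$ with $a\in U-V$ and $b\in V-U$. Hence some pair meets them all.

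Let $c\in W_1\cap W_2$ be rich, say $c\notin V$. If $c\in W_3$, take $\{c\}$. Otherwise add a colour of $W_3$, chosen outside $U$ if $c\in U$. This is possible because then $W_3\ne U$.

(b) Given a $1$-transversal $R$, delete one colour from each of the five sets, taking it from $R$ whenever possible. Add to $R$ a $1$-transversal of the reduced sets.

(c) Take a $1$-transversal $R$ containing the first colour. If the second is not in $R$, it is still rich for the reduced sets in (b), so it can be included in the second step.
\end{proof}

In the rest of this section, $N\ge5$ and $L$ is a full $N$-assignment with neither an $X_1$-colouring nor a $Y_2$-colouring. We derive a contradiction for each frame. The {\em type} of a colour $c$ is $\tau(c)=\{i:c\in W_i\}$; we write $12$ for $\{1,2\}$, and so on.

For a loop with function $e$, let $P,O,Q$ be the sets on which $e$ equals $1,0,-1$, respectively. Then $|P|=|Q|\le N/2$, and $|P|=\lfloor N/2\rfloor\ge2$ if $|O|\le1$. A loop at $u$ is satisfied by a $2$-transversal $R$ provided that $R\cap U$ extends to a pair with $e\ge0$. This holds if $|R\cap U|\le1$, if $R$ meets $P$, or if $R\cap U\subseteq O$.

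\subsection{The frame $F_1$}

Let $p=|P|$, $U_0=U-P$ and $B_i=W_i-U_0\subseteq P\cup V$. As there is no $X_1$-colouring, $U_0\cap V=\emptyset$, and $\tau(a)\cap\tau(b)\ne\emptyset$ for all $a\in U_0$, $b\in V$. No $W_i$ contains $V$ together with another colour, so all colours of $U_0$ are rich. By Lemma \ref{lem-trans}(c), $|O|\le1$. Hence $p=\lfloor N/2\rfloor$.

It suffices to find a $2$-transversal with just one colour in $U_0$. Note that $|B_i|=p$ if $U_0\subseteq W_i$. We often use the fact that a set of at least $p$ colours, other than $P$ itself, has a colour outside $P$.

\case{1} No $W_i$ contains $U_0$.

The types $12,13,23$ all occur in $U_0$, so every colour of $V$ lies in at least two $W_i$. Thus $3N\ge2|U_0|+2N$. It follows that $|U_0|=N/2$, that all types in $U_0\cup V$ have size $2$, and that each $W_i$ misses exactly $N/2$ colours of $U_0\cup V$. These colours are not all in $U_0$, so all three types occur in $V$. Take $b\in V-P$, $b'\in V$ and $a\in U_0$ of three different types. Then $\{a,b,b'\}$ is as required.

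\case{2} Exactly one $W_i$, say $W_1$, contains $U_0$.

The types $12$ and $13$ occur in $U_0$. So $V_1=V-W_1$ lies in $W_2\cap W_3$, and $|V_1|\ge N-p\ge p$. If some $z\in B_1$ is not in $V$, then $z\in P$ and $|V_1-P|\ge(N-p+1)-(p-1)\ge2$. In this case take $z$, a colour of $U_0$ and two colours of $V_1-P$.

So assume $V$ is the disjoint union of $B_1$ and $V_1$; then $|V_1|=|U_0|$. If some $a\in U_0$ has type $123$, take $a$ together with $b\in V_1$ and $b'\in B_1$, not both in $P$. Otherwise we may assume $W_3$ contains at most half of $U_0$. Then
$$|W_3\cap(U_0\cup V_1)|\le\tfrac32\lceil N/2\rceil<N,$$
so $W_3$ has a colour $z$ in $B_1$ or in $P-V$. Let $a\in U_0$ have type $12$. If $z\in B_1$, take $\{a,z,b\}$, where $b\in V_1$ and $z,b$ are not both in $P$. If $z\in P-V$, take $\{a,z,b,b'\}$, where $b\in V_1-P$ and $b'\in B_1-P$.

\case{3} Exactly two $W_i$, say $W_1$ and $W_2$, contain $U_0$.

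The type $12$ occurs in $U_0$, so $V\subseteq B_1\cup B_2$. Hence $N=2p$, and $B_1,B_2$ partition $V$. Since $|P\cap B_1|+|P\cap B_2|\le p$, we can match $B_1$ with $B_2$ so that no pair lies in $P$. Add a colour of $U_0$ to each pair, and a colour of $P-V$ to each pair disjoint from $P$, so as to partition $U\cup V$ into $p$ sets. One of these contains at least two colours of $W_3$, and is as required.

\case{4} All three $W_i$ contain $U_0$.

We need a set that meets all $B_i$ and has at most one colour in $P$ and at most two in $V$; we then add any colour of $U_0$. Suppose two of the $B_i$ meet, say $b\in B_1\cap B_2$. If $b\in B_3$, take $\{b\}$. Otherwise take $\{b,b'\}$ with $b'\in B_3$ and $b,b'$ not both in $P$. If the $B_i$ are pairwise disjoint, then since $3p>N$, one of them has a colour in $P-V$. Take this colour, and a colour outside $P$ from each of the other two.

\subsection{The frame $F_2$}

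Let $e,P,O$ refer to the loop at $u$, and $e',P'$ to the loop at $v$. Put $p=|P|$, $U_0=U-P$ and $V_0=V-P'$. As there is no $X_1$-colouring, $U_0\cap V_0=\emptyset$, and any $a\in U_0$ and $b\in V_0$ lie in a common $W_i$. Up to symmetry, this leaves two cases.

\case{1} $U_0\cup V_0\subseteq W_1$.

Then $U_0,P,V_0,P'$ all have size $p=N/2$. We partition $U\cup V$ into $p$ sets, each meeting each of these four sets exactly once. First put the colours of $P\cap P'$ into different sets. Among the remaining sets, put the colours of $U_0\cap P'$ into different ones, and do the same for $P\cap V_0$. Then fill the vacant places with the colours outside $M$. One of the $p$ sets contains at least two colours of $W_2$. It is a $2$-transversal meeting $P$ and $P'$, so it gives a $Y_2$-colouring.

\case{2} $U_0\subseteq W_1\cap W_2$.

Since $U_0\cap V\subseteq P'$, any two colours of $O$ would give a $Y_2$-colouring. So $|O|\le1$ and $p=\lfloor N/2\rfloor$. The sets $B_i=W_i-U_0$ have size $p$. If $b\in B_1\cap B_2$, then $\{a,b\}$ gives a $Y_2$-colouring for any $a\in U_0$. So $B_1$ and $B_2$ are disjoint. If $b\in B_1-V$, then $b\in P$, and $\{a,b,b'\}$ gives a $Y_2$-colouring for any $a\in U_0$ and $b'\in B_2-P$. So $B_1\subseteq V$, and likewise $B_2\subseteq V$.

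Now $B_1\cup B_2$ misses at most one colour of $V$. Hence $e'(B_1\cup B_2)\ge-1$, and there is a colour $a\in U_0-V$. Match $B_1$ with $B_2$ so that no pair lies in $P$. As $p\ge2$, some pair has $e'\ge0$. This pair and $a$ give a $Y_2$-colouring.

\subsection{The frame $F_3$}

Let $q=|Q|$, $U_0=U-Q$ and $V_0=V-Q$. In an $X_1$-colouring, the loop allows $w_1$ to omit any colour outside $Q$. Hence $M\subseteq Q$, and $\tau(a)\cap\tau(b)\ne\emptyset$ for all $a\in U_0$, $b\in V_0$. Both $U_0$ and $V_0$ have at least $N-q=|W_1-Q|$ colours, so no colour in them has type $\{1\}$. Thus $U_0\cup V_0\subseteq W_2\cup W_3$, and the colours of $O$ are rich.

A $2$-transversal gives a $Y_2$-colouring if it meets $Q$ or contains two colours of $O$. By Lemma \ref{lem-trans}, it follows that $q=\lfloor N/2\rfloor$ and that no $1$-transversal meets $Q$. In particular, $Q-M$ is disjoint from $W_2\cup W_3$, and the sets $M_2=M\cap W_2$ and $M_3=M\cap W_3$ are disjoint. Let $M_0=M-(M_2\cup M_3)$ and $D=(U_0\cup V_0)\cap W_2\cap W_3$. Then
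$$2N=|W_2|+|W_3|=|U_0|+|V_0|+|D|+|M_2|+|M_3|.$$
Since $|U_0|+|V_0|=2N-q-|M|$, we obtain $|D|=q+|M_0|$. It suffices to find a $2$-transversal meeting $Q$.

\case{1} $Q\ne M$, say $c\in Q-V$.

For $b\in D\cap V_0$, the set $\{c,b\}$ would be a $1$-transversal. So $D\subseteq U_0$. As $D\ne\emptyset$, the same argument shows that $Q\subseteq U$, so $|U_0|=N-q$. Since $c\notin W_2\cup W_3$, both $W_2$ and $W_3$ meet $V-U=V_0$, and they partition it. Also $|W_1-Q|>|U_0-D|$, so $W_1$ meets $D\cup V_0$. Choose $a\in D$, $b\in V_0\cap W_2$ and $b'\in V_0\cap W_3$, at least one of them in $W_1$. Then $\{c,a,b,b'\}$ is a $2$-transversal.

\case{2} $Q=M$.

Now $|U_0|=|V_0|=N-q\ge3$. Call $z\in U_0\cup V_0$ {\em usable} if $\{c,z\}$ meets both $W_2$ and $W_3$ for some $c\in M$. The colours of $D$ are usable. The number of colours of $U_0\cup V_0$ outside $W_3$ is
$$N-|D|-|M_2|=N-2q+|M_3|.$$
They are all usable if $M_3\ne\emptyset$, and there is at most one of them otherwise. The same holds with $2$ and $3$ interchanged. So at most two colours are unusable, and at most one if $M_0=\emptyset$.

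Suppose $a\in D$ and a usable colour $z$ lie one in $U_0$ and the other in $V_0$. If either is in $W_1$, then $\{c,a,z\}$ is a $2$-transversal for a suitable $c\in Q$. So assume this never happens. Say $D$ meets $U_0$. As $V_0$ has a usable colour, $W_1$ contains no colour of $D\cap U_0$ and no usable colour of $V_0$. If $D$ also meets $V_0$, then by symmetry all colours of $W_1-Q$ are unusable. Otherwise $W_1-Q$ consists of unusable colours and colours of $U_0-D$, where $|U_0-D|=N-2q-|M_0|\le1-|M_0|$. In both cases $|W_1-Q|\le2$, contrary to $N-q\ge3$.

\subsection{The frame $F_4$}

A colour of $W_1\cup W_2$ outside $U\cup V$ may be renamed, in $W_1$, $W_2$ and the link, as a colour of $U\cup V$ outside $W_1\cup W_2$. So we may assume that one of $U\cup V$ and $W_1\cup W_2$ contains the other.

Let $A,B,\Lambda$ be the sets of colours $c$ for which $(c,*)$, $(*,c)$, $(c,c)$, respectively, is an item. Put
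\begin{gather*}
\bar A=W_1-(A\cup\Lambda),\qquad\bar B=W_2-(B\cup\Lambda),\\
Q=\bar A\cap\bar B,\qquad W_4=(\bar A\cup\bar B\cup\Lambda)-Q,
\end{gather*}
and let $q=|Q|$. Then $|\bar A|=|B|$, $|\bar B|=|A|$ and $|W_4|=N-2q$. From now on, types are taken with respect to $W_1,\ldots,W_4$; transversals still refer to $W_1,W_2,W_3$. Let $U_0=U-Q$ and $V_0=V-Q$.

\begin{claim}\label{claim-F4}
We have $Q=M$ and $Q\cap W_3=\emptyset$. No $2$-transversal meets $Q$, and $\tau(a)\cap\tau(b)\ne\emptyset$ for all $a\in U_0$, $b\in V_0$.
\end{claim}

\begin{proof}
Suppose $a\in U_0$ and $b\in V_0$ are equal or have disjoint types. Choose $a$ at $u$ and $b$ at $v$. For an $X_1$-colouring, $w_1$ and $w_2$ must omit colours $c_1$ and $c_2$ such that $c_1\in A$, or $c_2\in B$, or $c_1=c_2\in\Lambda$.

If both $W_1$ and $W_2$ meet $\{a,b\}$, then $c_1,c_2$ are forced. The condition can fail only if $c_1=c_2\in Q$, or if $c_1\ne c_2$ and both lie in $W_4$, and neither is the case. So assume, by symmetry, that $W_1$ misses $\{a,b\}$. If $A\ne\emptyset$, take $c_1\in A$. Otherwise $W_2=B\cup\Lambda$, and we take $c_1=c_2$ if $c_2\in\Lambda$. In every case we obtain an $X_1$-colouring. This proves that $M\subseteq Q$, and the assertion about types.

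If a $2$-transversal contains $c\in Q$, let $w_1$ and $w_2$ each choose $c$ and one more colour. At most two items are hit, so we have a $Y_2$-colouring. Hence no $2$-transversal meets $Q$. Since $Q\subseteq W_1\cap W_2$, Lemma \ref{lem-trans} now gives $Q\subseteq M$ and $Q\cap W_3=\emptyset$.
\end{proof}

Thus $U_0$ and $V_0$ are disjoint sets of size $N-q$, and $W_3\subseteq U_0\cup V_0$. Claim \ref{claim-F4} also implies the following.
\begin{quote}
$(*)$ If $q\ge1$, $a\in U_0\cap W_3$ and $b\in V_0\cap W_3$, then $\{a,b\}$ misses $W_1$ or $W_2$.
\end{quote}

\case{1} Every type in $U_0\cup V_0$ has size at least $2$.

The sizes of $W_1-Q$, $W_2-Q$, $W_3$ and $W_4$ sum to $4(N-q)$. So these sets lie in $U_0\cup V_0$, and all types there have size $2$. As $W_4\subseteq W_1\cup W_2$, the type $34$ does not occur. As $|W_3|+|W_4|=2(N-q)$, the sets $W_3,W_4$ partition $U_0\cup V_0$. So the only types are $13,14,23,24$. If $n_{ij}$ counts the colours of type $ij$, then
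$$n_{14}+n_{24}=N-2q,\qquad n_{13}=n_{24}+q,\qquad n_{23}=n_{14}+q.$$

If $n_{14}=n_{24}=0$, then $n_{13}=n_{23}=N/2$. So some $a\in U_0$ and $b\in V_0$ have the two types $13$ and $23$, contrary to $(*)$.

So assume $n_{24}>0$. Since the types $13$ and $24$ are disjoint and both occur, all colours of these types lie in one of $U_0,V_0$, say $U_0$. Then $2n_{24}+q\le N-q$, so $n_{14}\ge n_{24}>0$. In the same way, all colours of types $14$ and $23$ lie in one of the two sets, which must be $V_0$. One colour of each type now forms a $2$-transversal. The colour of type $14$ lies in $\bar A$ and that of type $24$ lies in $\bar B$. So at most two items are hit, and we have a $Y_2$-colouring.

\case{2} Some colour $a_0$, say in $U_0$, has a type of size $1$.

The type is not $\{4\}$. It is not $\{i\}$ with $i\le2$, since $W_i-Q$ is too small to contain $V_0\cup\{a_0\}$. So it is $\{3\}$. Hence $W_3=V_0\cup U_1$, where $a_0\in U_1\subseteq U_0$ and $|U_1|=q\ge1$. Also $W_1\cup W_2\subseteq U\cup V$, because $a_0\notin W_1\cup W_2$.

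For $i=1,2$, let $V_i=V_0\cap W_i$. These sets are non-empty, as $|W_i-Q|>|U_0-\{a_0\}|$. By $(*)$ they are disjoint, and $U_1$ misses $W_1\cup W_2$. Let $U_2=U_0-U_1$ and $D=U_2\cap W_1\cap W_2$. Then $|U_2|=N-2q$ and
$$2(N-q)=|W_1-Q|+|W_2-Q|\le|V_0|+|U_2|+|D|,$$
so $|D|\ge q$. For a colour $c$, let $\gamma(c)$ be the number of items having $c$ as an entry.

Suppose $z\in U_2-D$, say $z\notin W_2$. Take $a\in D$, $b_1\in V_1$ and $b_2\in V_2$. The types of $z$ and $b_2$ can only meet in $4$, so $z\in\bar A$ and $b_2\in\bar B$. Let $w_1,w_2,w_3$ choose $\{z,b_1\}$, $\{a,b_2\}$ and $\{b_1,b_2\}$, respectively. At most two items are hit, and we have a $Y_2$-colouring.

So $D=U_2$, and $|V_1|=|V_2|=N-q-|D|=q$. Every colour of $V_0$ shares an index with the colours of $D$, so $V_0=V_1\cup V_2$. Hence $N=3q$ and $|D|=q\ge2$. Now $\gamma$ takes values in $\{1,2\}$ on $D$ and in $\{0,1\}$ on $V_0$, and its total is $N=|D|+|V_0|$. So the number $s$ of colours in $D$ with $\gamma=2$ equals the number of colours in $V_0$ with $\gamma=0$.

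In each of the following choices, $a,a'\in D$ and $b,b'\in V_0$, and $w_3$ chooses $\{b,b'\}$.
\begin{itemize}
\item If $s=0$, let both $w_1$ and $w_2$ choose $\{a,a'\}$.
\item If some $V_i$ has two colours $b,b'$ with $\gamma=0$, let $w_i$ choose them, and let $w_{3-i}$ choose $\{a,a'\}$.
\item Otherwise either $s=1$, or $s=2$ and each $V_i$ has a colour with $\gamma=0$. So there are $a\in D$, $b\in V_1$ and $b'\in V_2$ with $\gamma(a)+\gamma(b)+\gamma(b')\le2$. Let $w_1$ choose $\{a,b\}$ and $w_2$ choose $\{a,b'\}$.
\end{itemize}
Each time at most two items are hit, and we have a $Y_2$-colouring. This final contradiction proves Lemma \ref{lem-key}.

\end{document}
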